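\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\varpi}
\newcommand{\fe}{\mathfrak e}
\newcommand{\dd}{\mathrm d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Relative periodic solutions: an elementary proof]{Relative periodic solutions in the symmetrically perturbed Kepler problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Qiao and Yu proved that a satellite of a nearly spherical ellipsoid has infinitely many relative periodic orbits on a compact energy surface. Their proof rests on a volume identity from embedded contact homology, Franks' theorem and a trace formula. We give a short proof by calculus. Since the precession rate of the Kepler ellipses is not constant, the intermediate value theorem gives two periodic points on the symmetry line of the return map. By Green's formula, between any two such points there is a third. The same method recovers their criterion for general symmetric perturbations and its application to the $n$-pyramidal problem. All the orbits found are $z$-symmetric.
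\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the equation
\begin{equation}\label{eq:kepler}
\ddot q=-\frac{q}{|q|^3}-\ep\nabla_qf(q,\ep),\qquad q\in\rr^3,
\end{equation}
where $\ep\ge0$ is small. In cylindrical coordinates $(r,\theta,z)$, the function $f$ is assumed to be independent of $\theta$, even in $z$, and smooth for $r>0$ and $\ep\in[0,1)$. We write $(r,z)=(\rho\cos\varphi,\rho\sin\varphi)$ and $f_0=f|_{\ep=0}$. The solutions with angular momentum $r^2\dot\theta=\om\neq0$ are governed by the reduced Hamiltonian
\begin{equation}\label{eq:ham}
H_\ep=\frac12(p_r^2+p_z^2)+V_\ep(r,z),\qquad V_\ep=\frac{\om^2}{2r^2}-\frac1\rho+\ep f(r,z,\ep),
\end{equation}
whose periodic orbits give the \emph{relative periodic solutions} of \eqref{eq:kepler}. A periodic orbit is \emph{$z$-symmetric} if it contains a point with $z=p_r=0$.

Throughout, $\om$ and the energy $h$ are fixed with
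\[
-1<2h\om^2<0,
\]
and we may take $\om>0$. This is the range in which the Kepler energy surface is a compact regular hypersurface. As in the argument of \cite{HQY}, the bound on $\ep$ may depend on $h$ and $\om$. Hill's region $\mathcal H=\{V_0\le h\}$ lies in the interior of a compact rectangle $Q\subset\{r>0\}$, which we choose symmetric in $z$. For small $\ep$ we have $V_\ep>h$ on $\partial Q$, so
\[
\M_\ep=\{(p_r,p_z,r,z): H_\ep=h,\ (r,z)\in Q\}
\]
is compact and invariant. This is the energy surface studied in \cite{HQY}.

The basic example is \textbf{the ellipsoid problem}, the motion of a satellite around a homogeneous ellipsoid of revolution with mean radius $R$ and small eccentricity $\fe$ of either sign. With the conventions of \cite{HQY}, it has the form \eqref{eq:kepler} with
\begin{equation}\label{eq:ell}
\ep=\frac{R^2|\fe|}5,\qquad f_0=\pm\frac{3\sin^2\varphi-1}{\rho^3},
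\end{equation}
where the sign is that of $\fe$. Nothing is required of the higher order terms beyond smoothness and symmetry. Our purpose is to give a simple proof of the main result of Hu, Qiao and Yu \cite[Theorem 1.1]{HQY}, with the added conclusion that the orbits are $z$-symmetric.

\begin{thm}\label{thm:main}
If $|\fe|$ is small enough, the energy surface $\M_\ep$ of the ellipsoid problem carries infinitely many $z$-symmetric periodic orbits.
\end{thm}

The proof in \cite{HQY} starts from Franks' theorem \cite{Fr}, by which there are two or infinitely many periodic orbits. If there are two, a theorem of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL}, proved with embedded contact homology, relates the contact volume to the action and the Seifert rotation number of the planar orbit. These three quantities are differentiated in $\ep$, the last one by means of index theory and a trace formula, and the relation is found to fail. The same relation has since been applied to non-perturbative problems in \cite{HLOQS,HOQ,HOQY}. An older approach to the oblate planet goes through twist conditions and KAM theory, see Kyner \cite{Ky}, Barrar \cite{Ba}, and Celletti, Paita and Pucacco \cite{CPP}. Once invariant curves are known, periodic orbits follow from the Poincar\'e--Birkhoff theorem.

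We use none of these results. Our proof combines two classical ideas. One is averaging over Kepler ellipses \cite{Mo}, which for the ellipsoid gives the familiar precession of the pericenter \cite{Br}. The other is to find periodic points of a reversible map as intersections of its symmetry line with the iterates of that line \cite{Bi,De}. The closest earlier work on the second point is by Kang \cite{Ka}, who proved a reversible form of Franks' theorem by elementary means. Lemmas \ref{lem:two} and \ref{lem:off} below are variants of his Corollary 1.2, and the idea of iterating an arc of the symmetry line until the area is exhausted is his. We prove both lemmas directly. Only the first is needed for Theorem \ref{thm:main}, and the action function reduces it to a few lines.

The method also gives the general criterion \cite[Theorem 1.2]{HQY}, from which Theorem \ref{thm:main} was originally deduced. Put $e=\sqrt{1+2h\om^2}$ and $C=(1-e^2)^{-1/2}-1$, and define
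\begin{gather*}
\tilde V=\iint_{\mathcal H}f_0\,\dd r\,\dd z,\qquad
\tilde A=\int_0^\pi\rho^2f_0\,\dd v,\qquad
B=\int_0^\pi\rho^2\,\partial_\varphi^2f_0\,\cos2v\,\dd v,\\
E=\int_0^\pi\rho^2\Big(\partial_\varphi^2f_0+\frac{2\om^2}{e}\,\partial_\rho f_0\,\cos v\Big)\dd v,\qquad D=E^2-B^2,
\end{gather*}
where the integrals in $v$ are taken along $\rho=\om^2/(1+e\cos v)$, $\varphi=0$.

\begin{thm}\label{thm:general}
Assume that either
\begin{enumerate}
\item[(i)] $D<0$, or
\item[(ii)] $D\ge0$ and $\tilde V\ne2C\tilde A+\frac12C^2\sign(E)\sqrt D$.
\end{enumerate}
Then $\M_\ep$ carries infinitely many $z$-symmetric periodic orbits for all small $\ep$.
\end{thm}

A second example is \textbf{the $n$-pyramidal problem}, in which a unit mass moves on the axis of a regular $n$-gon of masses $\ep$. Let $M(n)=\frac12\sum_{j=1}^{n-1}\csc(j\pi/n)$.

\begin{thm}\label{thm:pyr}
If $2n>M(n)$, the energy surface $\M_\ep$ of the $n$-pyramidal problem carries infinitely many $z$-symmetric periodic orbits for all small $\ep$.
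\end{thm}

\begin{remark}
The inequality $2n>M(n)$ is the restriction $n\le472$ of \cite{HQY}. In this range, infinitely many periodic orbits are now known for every mass ratio \cite{HOQY}. The statements of \cite{HQY} on the brake orbit and on linear stability are not treated here.
\end{remark}

Section \ref{sec:KP} recalls the Kepler ellipses. Section \ref{sec:KPSP} turns two changes of sign into infinitely many periodic orbits, and Section \ref{sec:ell} completes the proof of Theorem \ref{thm:main}. Sections \ref{sec:gen} and \ref{sec:pyr} and the appendix serve only for Theorems \ref{thm:general} and \ref{thm:pyr}.

\section{The Kepler problem}\label{sec:KP}

Let $\ep=0$ and write $p=p_r$. A point $x=(r,p)$ of
\[
\Upsilon=\{(r,p):\tfrac12p^2+V_0(r,0)<h\}
\]
determines an initial condition in $\M_0$ with $z=0$ and $p_z>0$. The corresponding motion in $\rr^3$ is a Kepler ellipse started at its ascending node. Its total angular momentum $G$ satisfies
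\begin{equation}\label{eq:G}
G^2=\om^2+r^2p_z^2=2hr^2+2r-r^2p^2 .
\end{equation}
Its eccentricity is $\hat e=\sqrt{1+2hG^2}$, and the cosine of its inclination is $\om/G$. Thus $\om<G\le L$, where $L=(-2h)^{-1/2}$. If $g$ is the angle from the node to the pericenter and $v$ is the true anomaly, the motion is given by
\begin{equation}\label{eq:ellipse}
\rho=\frac{G^2}{1+\hat e\cos v},\qquad \sin^2\varphi=\Big(1-\frac{\om^2}{G^2}\Big)\sin^2(v+g),\qquad \dd t=\frac{\rho^2}{G}\,\dd v .
\end{equation}
At the node we have $v=-g$, $r=\rho$ and $p=\dot\rho$, so
\begin{equation}\label{eq:node}
r=\frac{G^2}{1+\hat e\cos g},\qquad p=-\frac{\hat e\sin g}{G}.
\end{equation}
Hence
\[
w=\hat e(\cos g+i\sin g)=\frac{G^2}r-1-iGp
\]
is a smooth coordinate which identifies $\overline\Upsilon$ with the disk $|w|\le e$. Its inverse is \eqref{eq:node} with $G^2=L^2(1-|w|^2)$. The segment $\ell=\Upsilon\cap\{p=0\}$ becomes the real diameter $(-e,e)$, and $p$ has the sign of $-\im w$.

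\begin{lemma}\label{lem:canonical}
$\dd p\wedge\dd r=\dd G\wedge\dd g$ for $w\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $\dd G\wedge\dd r=-(r^2p/G)\,\dd p\wedge\dd r$. By \eqref{eq:node}, $\dd G\wedge\dd r=-(r^2p/G)\,\dd G\wedge\dd g$. The claim follows for $p\neq0$, and then for $p=0$ by continuity.
\end{proof}

Let $F(x)$ be the integral of the perturbation over one revolution of the ellipse \eqref{eq:ellipse},
\begin{equation}\label{eq:F}
F=\oint f_0\,\dd t=\frac1G\int_0^{2\pi}\rho^2f_0\,\dd v .
\end{equation}
This is a smooth function on $\Upsilon$. We denote by $X$ its Hamiltonian vector field and by $\phi^t$ the flow of $X$, called the \emph{averaged flow}. By Lemma \ref{lem:canonical}, its equations can be written in either of the forms
\begin{equation}\label{eq:X}
(\dot r,\dot p)=(\partial_pF,-\partial_rF),\qquad (\dot g,\dot G)=(\partial_GF,-\partial_gF).
\end{equation}

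\section{The Kepler problem with a symmetric perturbation}\label{sec:KPSP}

\subsection{The return map}
The points of $\M_\ep$ with $z=0$ and $p_z>0$ are parametrized by
\[
\Upsilon_\ep=\{(r,p):(r,0)\in Q,\ \tfrac12p^2+V_\ep(r,0)<h\}.
\]
The function $V_0(r,0)-h$ has exactly two zeros, both simple. So for small $\ep$ the set $\ell_\ep=\Upsilon_\ep\cap\{p=0\}$ is an interval, and $\Upsilon_\ep$ is a bounded simply connected domain. Any compact subset of $\Upsilon$ lies in $\Upsilon_\ep$ when $\ep$ is small. Let $\kappa(r,p)=(r,-p)$.

\begin{lemma}\label{lem:return}
For small $\ep$, the first return map $\psi_\ep$ is a diffeomorphism of $\Upsilon_\ep$, and
\begin{enumerate}
\item[(a)] $\kappa\psi_\ep\kappa=\psi_\ep^{-1}$; in particular, if $x$ and $\psi_\ep^m(x)$ lie on $\ell_\ep$ for some $m\ge1$, then $x$ is periodic;
\item[(b)] $\psi_\ep^*(p\,\dd r)-p\,\dd r$ is exact;
\item[(c)] $\psi_\ep(x)=x+\ep X(x)+O(\ep^2)$, uniformly on compact subsets of $\Upsilon$.
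\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is even in $z$, the quotient $\partial_zf/z$ is smooth, and
\[
\ddot z=-\big(\rho^{-3}+\ep\,\partial_zf/z\big)\,z .
\]
For small $\ep$ the bracket has a positive lower bound on $Q$. By Sturm comparison, if $z\not\equiv0$, then the zeros of $z(t)$ are unbounded in both directions, and they are simple. So $\psi_\ep$ and its inverse are defined on all of $\Upsilon_\ep$. They and the return time $\tau$ are smooth in $(x,\ep)$. By Section \ref{sec:KP}, $\psi_0$ is the identity.

If $(r(t),z(t))$ is a solution, so is $(r(-t),-z(-t))$. This symmetry preserves the section and acts on it as $\kappa$, which gives $\kappa\psi_\ep\kappa=\psi_\ep^{-1}$. If $x$ and $\psi_\ep^m(x)$ are fixed by $\kappa$, then $\psi_\ep^{-m}(x)=\kappa\psi_\ep^m\kappa(x)=\psi_\ep^m(x)$. This proves (a).

Write $\bq=(r,z)$, $\bp=(p_r,p_z)$ and $\psi_\ep(r,p)=(r_1,p_1)$. Consider the action $S=\int_0^\tau\bp\cdot\dot\bq\,\dd t$ as a function of $(r,p,\ep)$, and let $\delta$ be a variation of these three variables. Both ends of the orbit segment stay in $\{z=0\}$, so integration by parts gives
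\[
\delta S=p_1\,\delta r_1-p\,\delta r+\int_0^\tau(\dot\bq\cdot\delta\bp-\dot\bp\cdot\delta\bq)\,\dd t .
\]
By Hamilton's equations and $H_\ep(\bp,\bq)\equiv h$, the integrand equals $-\partial_\ep H_\ep\,\delta\ep$. Therefore
\begin{equation}\label{eq:dS}
\dd S=p_1\,\dd r_1-p\,\dd r-F_\ep\,\dd\ep,\qquad F_\ep=\int_0^\tau\partial_\ep H_\ep\,\dd t,
\end{equation}
and $F_0=F$. Holding $\ep$ fixed gives (b). Now write $(r_1,p_1)=(r,p)+\ep(\alpha,\beta)+O(\ep^2)$. At $\ep=0$ the exterior derivative of \eqref{eq:dS} reads
\[
0=(\alpha\,\dd p-\beta\,\dd r-\dd F)\wedge\dd\ep .
\]
So $(\alpha,\beta)=(\partial_pF,-\partial_rF)$, which is (c).
\end{proof}

\subsection{The existence of infinitely many periodic orbits}

\begin{lemma}\label{lem:two}
If $\ell_\ep$ contains two periodic points of $\psi_\ep$, then $\M_\ep$ carries infinitely many $z$-symmetric periodic orbits.
\end{lemma}

\begin{proof}
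A periodic orbit meets the section in finitely many points. So it suffices to show that between two periodic points $x,x'\in\ell_\ep$ there is always a third. Suppose there is none. Let $I\subset\ell_\ep$ be the segment from $x$ to $x'$, let $\psi$ be an iterate of $\psi_\ep$ fixing both points, and put
\[
a_m=\int_{\psi^m(I)}p\,\dd r .
\]
By Lemma \ref{lem:return}(a), for $m\ge1$ the arc $\psi^m(I)$ meets $I$ only at the endpoints. The two arcs form a Jordan curve in $\Upsilon_\ep$, and $p=0$ on $I$, so Green's formula gives
\[
0<|a_m|\le\area(\Upsilon_\ep).
\]
By Lemma \ref{lem:return}(b), $\psi^*(p\,\dd r)-p\,\dd r=\dd u$ for some function $u$. Integrating over $\psi^m(I)$ gives $a_{m+1}-a_m=u(x')-u(x)$ for every $m\ge0$. Since $a_0=0$, we get $a_m=ma_1$, which is unbounded. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:signs}
Suppose there are $t>0$ and points $w_1<w_2<w_3$ of $\ell$ such that the numbers $\im\phi^t(w_j)$ are defined, nonzero and alternating in sign. Then $\M_\ep$ carries infinitely many $z$-symmetric periodic orbits for all small $\ep$.
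\end{thm}

\begin{proof}
The case $\ep=0$ is trivial. For $\ep>0$ let $N=\lfloor t/\ep\rfloor$. By Lemma \ref{lem:return}(c), iterating $\psi_\ep$ is Euler's method for $X$ with step $\ep$. Explicitly, as long as the iterates stay in a fixed compact neighborhood in $\Upsilon$ of the arc $\phi^{[0,t]}(w_j)$, the distances $d_m$ from $\psi_\ep^m(w_j)$ to $\phi^{m\ep}(w_j)$ satisfy
\[
d_0=0,\qquad d_{m+1}\le(1+c\ep)d_m+c\ep^2,
\]
with $c$ independent of $\ep$. By induction, for small $\ep$ the iterates do stay there, and $d_m\le\ep(\exp(ct)-1)$ for $m\le N$. Hence $\psi_\ep^N(w_j)\to\phi^t(w_j)$ as $\ep\to0$.

So for small $\ep$ the $p$-coordinate of $\psi_\ep^N$ alternates in sign at three points of the interval $\ell_\ep$, and it vanishes at two points between them. These are periodic by Lemma \ref{lem:return}(a), and Lemma \ref{lem:two} applies.
\end{proof}

\section{The ellipsoid problem}\label{sec:ell}

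\begin{proof}[Proof of Theorem \ref{thm:main}]
Inserting \eqref{eq:ell} and \eqref{eq:ellipse} into \eqref{eq:F}, we find
\begin{align*}
F&=\pm\frac1{G^3}\int_0^{2\pi}(1+\hat e\cos v)\Big(3\Big(1-\frac{\om^2}{G^2}\Big)\sin^2(v+g)-1\Big)\dd v\\
&=\pm\pi\Big(\frac1{G^3}-\frac{3\om^2}{G^5}\Big),
\end{align*}
because the term containing $\hat e$ changes sign under $v\mapsto v+\pi$. By \eqref{eq:X}, the averaged flow rotates each circle $|w|=\mathrm{const}$ with angular velocity
\[
\nu=\partial_GF=\pm3\pi\,\frac{5\om^2-G^2}{G^6}.
\]
Thus $\im\phi^t(w)=w\sin(t\nu)$ for $0<w<e$. As $\nu$ is not constant on this interval, we can choose $t>0$ so that $t\nu$ varies by more than $3\pi$. Then $t\nu$ passes successively through three consecutive odd multiples of $\pi/2$, and Theorem \ref{thm:signs} applies.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{thm:signs} is open in $(h,\om)$, and the estimates above are locally uniform. So one bound on $|\fe|$ serves for all $(h,\om)$ in a compact subset of $\{-1<2h\om^2<0\}$.
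\end{remark}

\section{General symmetric perturbations}\label{sec:gen}

We first express the constants of Theorem \ref{thm:general} through $F$, regarded as a function of $w$.

\begin{lemma}\label{lem:constants}
The function $F$ is smooth on $\overline\Upsilon$ and satisfies $F(\bar w)=F(-w)=F(w)$. Moreover,
\begin{gather}
\area(\Upsilon)=2\pi\om C,\qquad F|_{\partial\Upsilon}=\frac{2\tilde A}{\om},\qquad \iint_\Upsilon F\,\dd r\,\dd p=2\pi\tilde V,\label{eq:constants}\\
\om^2\,\partial_GF|_{\partial\Upsilon}=E-B\cos2g.\label{eq:boundary}
\end{gather}
\end{lemma}

\begin{proof}
Being smooth and even in $\varphi$, the function $f_0$ is a smooth function of $\rho$ and $\sin^2\varphi$. So smoothness up to the boundary $G=\om$ follows from \eqref{eq:ellipse} and \eqref{eq:F}. The same formulas give the two symmetries and the boundary value. By Lemma \ref{lem:canonical}, the area is $2\pi(L-\om)=2\pi\om C$.

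The invariant Liouville measure on $\M_0$ equals $\dd r\,\dd p\,\dd t$ in terms of the initial point in $\Upsilon$ and the elapsed time. It also equals $\dd r\,\dd z\,\dd\chi$, where $\chi$ is the polar angle of $(p_r,p_z)$. Integrating $f_0$ in both ways gives the last formula in \eqref{eq:constants}.

To prove \eqref{eq:boundary}, insert into \eqref{eq:F} the expansion
\[
f_0=f_0(\rho,0)+\tfrac12\,\partial_\varphi^2f_0(\rho,0)\sin^2\varphi+O(\sin^4\varphi).
\]
The remainder does not contribute to $\partial_GF$ at $G=\om$. The second term contributes
\[
\frac1{\om^2}\int_0^{2\pi}\rho^2\,\partial_\varphi^2f_0\,\sin^2(v+g)\,\dd v
=\frac1{\om^2}\Big(\int_0^\pi\rho^2\,\partial_\varphi^2f_0\,\dd v-B\cos2g\Big).
\]
For the first term we let $h$ vary as well, and set
\[
J(h,G)=2\int_{\rho_{\min}}^{\rho_{\max}}f_0(\rho,0)\sqrt{2h+2/\rho-G^2/\rho^2}\;\dd\rho .
\]
The square root is $|\dot\rho|$ and vanishes at both limits. Hence
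\[
\partial_hJ=\oint f_0(\rho,0)\,\dd t,\qquad \partial_GJ=-2\int_0^\pi f_0(\rho,0)\,\dd v .
\]
At fixed $G$ and $v$ we have $\partial_h\rho=-\rho^2\cos v/\hat e$. So at $G=\om$ the first term contributes
\[
\partial_G\partial_hJ=\partial_h\partial_GJ=\frac2e\int_0^\pi\rho^2\,\partial_\rho f_0\,\cos v\,\dd v .
\]
Adding the two contributions gives \eqref{eq:boundary}.
\end{proof}

Since $F$ is constant on the boundary, $\phi^t$ is a complete flow on $\overline\Upsilon$ which preserves $\Upsilon$. By the symmetries of $F$ and \eqref{eq:X}, it satisfies
\begin{equation}\label{eq:sym}
\phi^t(-w)=-\phi^t(w),\qquad \overline{\phi^t(w)}=\phi^{-t}(\bar w).
\end{equation}

\begin{prop}\label{prop:alt}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $\M_\ep$ carries infinitely many $z$-symmetric periodic orbits for all small $\ep$.
\item[(b)] $F$ is constant.
\item[(c)] $D>0$, the mean value of $F$ over $\Upsilon$ is $\frac12(F(0)+F(e))$, and
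\[
F(0)-F(e)=\sign(E)\,C\sqrt D/\om .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Assume that (a) and (b) fail.

\emph{Step 1: $F$ is not constant on $\ell$.} Otherwise $F$ is constant on $\ell\cup\partial\Upsilon$. By Sard's theorem it attains a regular value different from this constant. A component of that level is a closed orbit of $X$ lying in one half of $\Upsilon\setminus\ell$. The field $X$ has index one along this curve. By Lemma \ref{lem:return}(c), so does $(\psi_\ep-\mathrm{id})/\ep$ for small $\ep$. Thus $\psi_\ep$ has a fixed point off $\ell_\ep$, and Lemmas \ref{lem:off} and \ref{lem:two} give (a), a contradiction.

\emph{Step 2: the averaged orbits through $(0,e)$ have a common period.} For $w\in\ell$ put $y(t,w)=\im\phi^t(w)$. By \eqref{eq:sym}, $y$ is odd in $w$, and $y(t,w)=0$ if and only if $\phi^{2t}(w)=w$. Since $\partial_pF=0$ on $\ell$, the field $X$ is transverse to $\ell$ wherever it is nonzero. So if $w$ is not stationary, $y(\cdot,w)$ changes sign at each of its zeros.

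For fixed $t>0$, the function $y(t,\cdot)$ cannot take opposite signs at two points $0<w<w'$. Otherwise Theorem \ref{thm:signs}, applied to $-w,w,w'$, would give (a).

By Step 1 and Sard's theorem, there is $w_0\in(0,e)$ such that $F(w_0)$ is a regular value different from $F(e)$. The orbit of $w_0$ is closed. Let $T>0$ be its minimal period. There is $\sigma\in\{\pm1\}$ such that $\sigma y(t,w_0)$ is positive for $0<t<T/2$ and negative for $T/2<t<T$. Therefore, for every $w\in(0,e)$,
\begin{equation}\label{eq:signs}
\sigma y(t,w)\ge0\quad(0<t<T/2),\qquad \sigma y(t,w)\le0\quad(T/2<t<T).
\end{equation}
It follows that $y(T/2,\cdot)=0$ on $\ell$, so $\phi^{T/2}$ restricts to an involution of this interval. The involution moves $w_0$, hence it is decreasing. It fixes $0$, hence it exchanges $(0,e)$ and $(-e,0)$. In particular no $w\in(0,e)$ is stationary, and the inequalities \eqref{eq:signs} are strict. So the orbit of $w$ has minimal period $T$, meets $(0,e)$ only at $w$, and has winding number $\sigma$ about $0$. Also $\sigma\,\partial_GF=\sigma\dot g>0$ at $w$.

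\emph{Step 3: proof of (c).} By Step 2, the map
\[
(0,e)\times\rr/T\mathbb Z\to\Upsilon\setminus\{0\},\qquad (w,t)\mapsto\phi^t(w),
\]
is injective, and it pulls the area form back to the nowhere vanishing form $\pm\dd F\wedge\dd t$. So its image is open. The image is also closed in $\Upsilon\setminus\{0\}$, because the flow is continuous on $\overline\Upsilon$ and preserves $0$ and $\partial\Upsilon$. The map is therefore a diffeomorphism. Integration in the coordinates $(F,t)$ gives the stated mean value, together with
\[
F(0)-F(e)=\sigma\area(\Upsilon)/T=2\pi\sigma\om C/T .
\]
The sign is $\sigma$ because $G$ increases towards $w=0$.

By continuity, the boundary orbit also makes one turn in the direction $\sigma$ in time $T$. By \eqref{eq:boundary} it obeys $\om^2\dot g=E-B\cos2g$, so the right-hand side has the sign $\sigma$ for all $g$. Thus $D>0$, $\sigma=\sign(E)$, and
\[
T=\int_0^{2\pi}\frac{\om^2\,\dd g}{|E-B\cos2g|}=\frac{2\pi\om^2}{\sqrt D}. \qedhere
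\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:constants},
\[
\iint_\Upsilon\big(F-F(e)\big)\,\dd r\,\dd p=2\pi(\tilde V-2C\tilde A).
\]
In case (b) of Proposition \ref{prop:alt} this integral vanishes, and $E=B=D=0$ by \eqref{eq:boundary}. In case (c) it equals $\pi C^2\sign(E)\sqrt D$. In both cases $D\ge0$ and $\tilde V=2C\tilde A+\frac12C^2\sign(E)\sqrt D$, which is excluded by each of (i) and (ii). So (a) holds.
\end{proof}

\section{The $n$-pyramidal problem}\label{sec:pyr}

In the normalization of \cite[Section 5]{HQY}, this problem is the system \eqref{eq:ham} with
\[
V_\ep=\frac{\om^2}{2r^2}-\frac{M(n)\ep}{2r}-\frac1{\sqrt{r^2+(1+n\ep)z^2}} .
\]

\begin{proof}[Proof of Theorem \ref{thm:pyr}]
Here $f_0=W(\sin^2\varphi)/\rho$, where $W(s)=\frac12ns-\frac12M(n)(1-s)^{-1/2}$. The function $W$ is concave, and $k=W'(0)=(2n-M(n))/4$ is positive. By \eqref{eq:F},
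\begin{equation}\label{eq:pyr}
F(0)-F(e)=L\int_0^{2\pi}\big(W(e^2\sin^2v)-W(0)\big)\,\dd v\le\pi kLe^2 .
\end{equation}
Put $\eta=\sqrt{1-e^2}=\om/L$. At $\varphi=0$ the product $\rho^2\partial_\rho f_0$ is constant and $\rho^2\partial_\varphi^2f_0=2k\rho$. So
\[
E=\int_0^\pi\frac{2k\om^2\,\dd v}{1+e\cos v}=\frac{2\pi k\om^2}\eta,\qquad
B=\int_0^\pi\frac{2k\om^2\cos2v\,\dd v}{1+e\cos v}=\frac{1-\eta}{1+\eta}\,E .
\]
As $E>0$, case (b) of Proposition \ref{prop:alt} is excluded by \eqref{eq:boundary}. Moreover $\sqrt D=2E\sqrt\eta/(1+\eta)>E\eta$, whence
\[
C\sqrt D/\om>2\pi k\om C=2\pi kL(1-\eta)>\pi kLe^2 .
\]
Together with \eqref{eq:pyr}, this excludes case (c).
\end{proof}

\section{Appendix. Fixed points off the symmetry line}

The following variant of \cite[Corollary 1.2]{Ka} was used only in Step 1 of Proposition \ref{prop:alt}.

\begin{lemma}\label{lem:off}
If $\psi_\ep$ has a fixed point $b\notin\ell_\ep$, then $\ell_\ep$ contains two periodic points of $\psi_\ep$.
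\end{lemma}

\begin{proof}
Write $\psi=\psi_\ep$. By Lemma \ref{lem:return}(b), it preserves area and orientation. The two halves $U^\pm=\Upsilon_\ep\cap\{\pm p>0\}$ have equal area. As $\kappa(b)$ is also fixed, we may take $b\in U^+$. Suppose that $\ell_\ep$ contains at most one periodic point.

The curve $\psi(\ell_\ep)$ meets $\ell_\ep$. Indeed, if it lay in $U^+$, say, then the connected set $U^-\cup\ell_\ep$ would lie in one of the open sets $\psi(U^\pm)$, which would then have larger area than $U^-$. So there is $c\in\ell_\ep$ with $\psi(c)\in\ell_\ep$. Both points are periodic by Lemma \ref{lem:return}(a), hence $\psi(c)=c$.

On the universal cover of $\Upsilon_\ep\setminus\{c\}$, the polar angle $\vartheta$ about $c$ in the $(r,p)$-plane is a real-valued function. The rays $\{\vartheta=k\pi\}$, $k\in\mathbb Z$, cut the cover into copies of $U^\pm$. Let $b_j$ be the lift of $b$ with $2j\pi<\vartheta(b_j)<(2j+1)\pi$. The lift $\Psi$ of $\psi$ that fixes $b_0$ commutes with the deck transformations, so it fixes every $b_j$. Put $\Omega_m=\Psi^m(\{\vartheta>0\})$. Then $b_j\in\Omega_m$ for $j\ge0$, and $b_j\notin\overline{\Omega}_m$ for $j<0$.

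Let $m\ge1$. The connected curve $\partial\Omega_m=\Psi^m(\{\vartheta=0\})$ meets none of the rays, since otherwise Lemma \ref{lem:return}(a) would give a second periodic point on $\ell_\ep$. So it lies in a sector $k\pi<\vartheta<(k+1)\pi$, with $k$ depending on $m$. The two sides of this sector are connected, and they contain $b_j$ for large positive and large negative $j$ respectively. Hence
\[
\{\vartheta\ge(k+1)\pi\}\subset\Omega_m,\qquad \overline{\Omega}_m\subset\{\vartheta>k\pi\}.
\]
Testing these inclusions on $b_{-1}$ and $b_0$ gives $-2\le k\le0$. So all the sets $\Omega_m$, $m\ge0$, agree outside the region $\{-2\pi<\vartheta<\pi\}$, which has finite area.

For $m=1$ the inclusions give $\overline{\Omega}_1\subset\Omega_0$ if $k=0$, and $\overline{\Omega}_0\subset\Omega_1$ if $k<0$. Thus the sequence $\Omega_m$ is monotone, and its successive differences are disjoint sets of the same positive area. They all lie in a region of finite area, which is impossible.
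\end{proof}

\end{document}
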